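\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\OPT}{\mathrm{OPT}}

\title{On Approximating Sliding Cameras with a Greedy Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding camera is an axis-parallel segment in an orthogonal polygon $P$,
and it sees the points that can be joined to it by a perpendicular within $P$.
Biedl, Chan, Lee, Mehrabi, Montecchiani and Vosoughpour proved that the
smallest number of sliding cameras that guard $P$ can be approximated within a
constant factor, even if $P$ has holes. Their proof goes through union
complexity, random sampling and iterative reweighting, and leaves the constant
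unspecified. We give a short proof that uses only linear programming and a
greedy sweep. The resulting algorithm is deterministic and has approximation
factor $16$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Art gallery problems ask how few guards can watch over a polygon. For a simple
polygon with $n$ vertices and stationary guards, the worst-case answer is
$\lfloor n/3\rfloor$~\cite{chvatal}, and it drops to $\lfloor n/4\rfloor$ if
the polygon is orthogonal~\cite{kkk}. Finding the optimum for a given polygon
is NP-hard~\cite{leelin}, which has led to the study of approximation
algorithms and of other kinds of guards.

\paragraph{Sliding Cameras.}
Katz and Morgenstern~\cite{km} proposed guards that move on straight tracks in
an orthogonal polygon $P$. A \emph{sliding camera} is a horizontal or vertical
segment $\gamma\subseteq P$. It \emph{sees} a point $p$ if, for some
$q\in\gamma$, the segment $pq$ is perpendicular to $\gamma$ and contained in
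$P$ (we allow $p=q$). The \emph{Minimum Sliding Cameras (MSC)} problem asks for
the fewest cameras that together see all of $P$. In the \emph{Minimum
Horizontal Sliding Cameras (MHSC)} problem, all cameras must be horizontal.
MHSC is polynomial for polygons without holes~\cite{km}, while both problems
are NP-hard once holes are permitted~\cite{dm,biedl}.

The main theorem of Biedl et al.~\cite{biedl} (see also~\cite{journal}) is that
MSC has a polynomial-time $O(1)$-approximation algorithm, with or without
holes. They map segments to points and ranges in three dimensions and bound the
union complexity of these ranges. The sampling theorem of Clarkson and
Varadarajan~\cite{cv} then supplies $\varepsilon$-nets of size
$O(1/\varepsilon)$, and the reweighting method of Br\"onnimann and
Goodrich~\cite{bg} turns the nets into an algorithm. The factor is not
computed, and both \cite{biedl} and \cite{bmy} ask for a better one.
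Bandyapadhyay and Basu Roy~\cite{bb} later obtained approximation schemes by
local search for MHSC and for MSC without holes, but their method does not
cover MSC with holes.

\paragraph{Our Results.}
We reprove the theorem of Biedl et al.\ with a deterministic algorithm and the
explicit factor $16$ (Theorem~\ref{thm:msc}). As in~\cite{biedl}, the polygon
may have holes, and one may prescribe the available cameras and the points to
be seen. Their approximation results for MHSC and for Orthogonal Segment
Covering follow as well, with factor $8$ (Theorem~\ref{thm:mhsc}); for these
two problems the ratio achieved in~\cite{bb} is better. The only outside result
that we use is that an optimal solution of a feasible and bounded rational
linear program can be found in deterministic polynomial time~\cite{khachiyan}.

The new ingredient is Lemma~\ref{lem:sweep}, which replaces the
three-dimensional ranges, their union complexity and the sampling theorem. It
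sweeps the plane while keeping a family of disjoint rectangles. Each round
removes at most two rectangles and adds four, and there is room for only few of
them, so there are few rounds.

The steps around this lemma are known. The discretization is a variant of the
one in~\cite{biedl}. Using a linear program in place of reweighting is due to
Long~\cite{long} and to Even, Rawitz and Shahar~\cite{ers}. Treating the two
orientations separately at the cost of a factor $2$ appears in~\cite{gik} and
in~\cite{biedl}. The sweep also has relatives. Choosing the segment that
reaches farthest is the usual greedy rule for covering by intervals, blocks of
consecutive objects are maintained during a sweep in range
searching~\cite{asv}, and nets are bounded by packing arguments
in~\cite{pr,hkss}. We have not found the argument of Lemma~\ref{lem:sweep} in
earlier work.

\section{Preliminaries}
\label{sec:prelim}

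Let $P$ be an orthogonal polygon with $n$ vertices, possibly with holes. As
in~\cite{biedl}, $P$ is closed, so cameras may run along its boundary. All
segments and rectangles are closed. For $p\in P$, let $h(p)$ and $v(p)$ be the
maximal horizontal and vertical segments in $P$ through $p$. By definition, a
horizontal camera sees $p$ exactly when it intersects $v(p)$, and a vertical
camera sees $p$ exactly when it intersects $h(p)$.

This leads to the \emph{cross-hitting problem}~\cite{biedl,bmy}. The input is a
finite set $\Gamma$ of horizontal and vertical segments and a finite set $X$ of
\emph{crosses}. Each cross $c$ comes with a horizontal segment $h(c)$ and a
vertical segment $v(c)$. A segment $\gamma\in\Gamma$ \emph{hits} $c$ if it
intersects the one of these two that is perpendicular to $\gamma$. We seek a
smallest subset of $\Gamma$ that hits all crosses, and denote its size by
$\OPT$. We assume that $X$ is non-empty and that a solution exists, which is
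easy to check. Seeing a given finite set of points with cameras from a given
finite set is a special case. If all of $\Gamma$ is horizontal, then only the
segments $v(c)$ matter, and the problem is called \emph{Orthogonal Segment
Covering}~\cite{kmn}.

To discretize MSC, draw a horizontal and a vertical \emph{grid line} through
each vertex of $P$. A rectangle of this grid whose interior meets $P$ is
contained in $P$, and we call it a \emph{cell}. The polygon is the union of its
cells. Let $X$ be the set of cell centres, and let $\Gamma$ be the set of
maximal segments in $P$ that lie on grid lines. Both sets have size $O(n^2)$.
Each centre is seen by the member of $\Gamma$ that contains the bottom side of
its cell.

\begin{lemma}
\label{lem:grid}
(a) For every camera $\gamma$, some member of $\Gamma$ with the same
orientation sees all points that $\gamma$ sees.
(b) If $\gamma\in\Gamma$ sees the centre of a cell $C$, then it sees all
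of~$C$.
\end{lemma}

\begin{proof}
By symmetry, let $\gamma$ be horizontal.

(a) If $\gamma$ is not on a grid line, move it down to the nearest one. Each of
its points moves within a cell. So the new segment lies in $P$ and intersects
every $v(p)$ that $\gamma$ intersected. Now extend it to a maximal segment.

(b) Consider the grid rectangles in the column of $C$, from $C$ to the line
through $\gamma$. The perpendicular from the centre of $C$ to $\gamma$ meets
the interior of each, so they are all cells. Their union is a rectangle in $P$
with one side on that line. This side intersects $\gamma$, and is therefore
contained in $\gamma$ by maximality. Hence $\gamma$ sees the whole rectangle,
which contains $C$.
\end{proof}

By (b), every solution of the cross-hitting instance $(X,\Gamma)$ guards $P$,
and by (a), $\OPT$ is at most the optimum of MSC. Thus any approximation factor
for cross-hitting carries over to MSC. The same holds for MHSC if we keep only
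the horizontal members of $\Gamma$.

\section{Approximation Algorithms via a Sweep}
\label{sec:sweep}

We first find a multiset of segments that hits every cross many times, and then
thin it out. Copies of a segment count as different members of a multiset.

\paragraph{Hitting Every Cross Many Times.}
Fix a cross-hitting instance $(X,\Gamma)$ and let $m=|\Gamma|$.

\begin{lemma}
\label{lem:lp}
For every integer $t\ge1$ there is a multiset $M$ of segments from $\Gamma$
such that $|M|<t\cdot\OPT+m$ and every cross is hit by at least $t$ members of
$M$. It can be found in time polynomial in $t$ and the size of the instance.
\end{lemma}

\begin{proof}
Minimize $\sum_{\gamma\in\Gamma}z_\gamma$ subject to $z\ge0$ and
$\sum_{\gamma\text{ hits }c}z_\gamma\ge1$ for all $c\in X$. The minimum is at
most $\OPT$. Put $\lceil tz_\gamma\rceil$ copies of each $\gamma$ into $M$, and
use $tz_\gamma\le\lceil tz_\gamma\rceil<tz_\gamma+1$.
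\end{proof}

\paragraph{A Sweep for the MHSC Problem.}
The thinning is done by the following lemma.

\begin{lemma}
\label{lem:sweep}
Let $k\ge1$ be an integer, $H$ a finite multiset of horizontal segments, and
$V$ a finite set of vertical segments, each intersecting at least $4k$ members
of $H$. Then we can find in polynomial time a set $S\subseteq H$ with
$|S|\le2|H|/k$ that intersects every segment of $V$.
\end{lemma}

\begin{proof}
We may assume that the members of $H$ have distinct $y$-coordinates. Indeed,
number them from bottom to top, breaking ties arbitrarily, and move the $i$th
one to height $i$. If the $y$-range of $v\in V$ contained the heights of
members $i,\dots,j$, change it to $[i,j]$. This does not alter which pairs in
$H\times V$ intersect.

We maintain the set $S$ and a family $\mathcal B$ of axis-parallel rectangles
(possibly degenerate) called \emph{boxes}. Both are empty at first. Go through
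$V$ from left to right, breaking ties arbitrarily. Whenever the current segment
$v$ is not yet intersected by $S$, perform the following \emph{round} (see
Figure~\ref{fig:round}).
\begin{enumerate}
\item Remove from $\mathcal B$ all boxes that intersect $v$.
\item Take $4k$ members of $H$ that intersect $v$, and split them from bottom
to top into four groups of size $k$. In each group, choose as \emph{leader} a
member that reaches farthest to the right, and add it to $S$. For each group,
add to $\mathcal B$ the bounding box of the parts of its members that lie on or
to the right of $v$.
\end{enumerate}
Nothing is ever removed from $S$, so in the end $S$ intersects all of $V$. Note
that a new box has its left side on $v$, is crossed from side to side by its
leader, and contains the right endpoints of all $k$ members of its group. We
bound $|S|$ in three steps.

\emph{The boxes in $\mathcal B$ are always pairwise disjoint.}
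The four boxes of one round have disjoint $y$-ranges. The left side of an older
box is not to the right of $v$. So if it intersects a new box, then it
intersects the left side of that box, hence $v$, and it was removed in Step~1.

\emph{A round removes at most two boxes.}
Let $B\in\mathcal B$ intersect $v$ at the start of the round, and let $\ell$ be
the line through $v$. The leader of $B$ meets $\ell$ at a point of $B$. This
point is not on $v$, since the leader belongs to $S$. The interval $B\cap\ell$
thus has a point on $v$ and a point off $v$, so it contains an endpoint of $v$.
By disjointness, each of the two endpoints lies in at most one box.

\emph{There are never more than $|H|/k$ boxes.}
The boxes are disjoint, and each contains the right endpoints of $k$ members
of $H$.

Every round therefore increases $|\mathcal B|$ by at least two and $|S|$ by at
most four. Hence $|S|\le2|\mathcal B|\le2|H|/k$.
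\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
  \fill[black!15] (0.6,0) rectangle (3.6,0.4);
  \fill[black!15] (1.0,3.2) rectangle (4.2,3.6);
  \foreach \xa/\xb/\yy in {0.1/2.8/0.4, 1.4/4.0/0.8, 1.2/3.3/1.2,
    1.6/2.6/1.6, 1.3/2.9/2.0, 1.5/4.3/2.4, 1.2/3.6/2.8, 0.5/3.0/3.2}
    {\draw (\xa,\yy) -- (\xb,\yy);}
  \foreach \xa/\xb/\yy in {0.3/3.6/0, 0.7/4.2/3.6}
    {\draw[line width=1.8pt] (\xa,\yy) -- (\xb,\yy);}
  \draw[red,thick] (2,0.2) -- (2,3.4);
  \fill[red] (2,0.2) circle (1.5pt);
  \fill[red] (2,3.4) circle (1.5pt);
  \node[red,left] at (2,1.8) {$v$};
\end{scope}
\begin{scope}[xshift=6.5cm]
  \fill[black!15] (2,0.4) rectangle (4.0,0.8);
  \fill[black!15] (2,1.2) rectangle (3.3,1.6);
  \fill[black!15] (2,2.0) rectangle (4.3,2.4);
  \fill[black!15] (2,2.8) rectangle (3.6,3.2);
  \foreach \xa/\xb/\yy in {0.1/2.8/0.4, 1.6/2.6/1.6, 1.3/2.9/2.0,
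    0.5/3.0/3.2}
    {\draw (\xa,\yy) -- (\xb,\yy);}
  \foreach \xa/\xb/\yy in {0.3/3.6/0, 0.7/4.2/3.6, 1.4/4.0/0.8,
    1.2/3.3/1.2, 1.5/4.3/2.4, 1.2/3.6/2.8}
    {\draw[line width=1.8pt] (\xa,\yy) -- (\xb,\yy);}
  \draw[red,thick] (2,0.2) -- (2,3.4);
  \fill[red] (2,0.2) circle (1.5pt);
  \fill[red] (2,3.4) circle (1.5pt);
  \node[red,left] at (2,1.8) {$v$};
\end{scope}
\end{tikzpicture}
\caption{A round with $k=2$. Boxes are shaded and members of $S$ are bold.
(Left) Each box that intersects $v$ contains an endpoint of $v$.
(Right) These boxes are replaced by four new ones. Their leaders stay in $S$.}
\label{fig:round}
\end{figure}

\begin{theorem}
\label{thm:mhsc}
Orthogonal Segment Covering and MHSC have deterministic polynomial-time
$8$-approximation algorithms.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:grid}, it suffices to treat cross-hitting with all of
$\Gamma$ horizontal. Let $k=2m$, and take $M$ from Lemma~\ref{lem:lp} with
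$t=4k$. Lemma~\ref{lem:sweep}, applied to $M$ and $\{v(c):c\in X\}$, gives a
solution of size at most $2|M|/k<8\cdot\OPT+1$. Since the size is an integer,
it is at most $8\cdot\OPT$.
\end{proof}

\paragraph{Two Sweeps for the MSC Problem.}
For the general problem we sweep once in each direction.

\begin{theorem}
\label{thm:msc}
The cross-hitting problem has a deterministic polynomial-time
$16$-approximation algorithm. So does MSC on orthogonal polygons, with or
without holes.
\end{theorem}

\begin{proof}
Let $k=2m$, and take $M$ from Lemma~\ref{lem:lp} with $t=8k$. Split $M$ into
its horizontal members $M_H$ and its vertical members $M_V$. Let $X_H$ be the
set of crosses that are hit by at least $4k$ members of $M_H$. Every other
cross is hit by at least $4k$ members of $M_V$. Apply Lemma~\ref{lem:sweep} to
$M_H$ and $\{v(c):c\in X_H\}$ and, with the axes exchanged, to $M_V$ and
$\{h(c):c\in X\setminus X_H\}$. The union $S$ of the two outputs hits every
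cross, and
\[
  |S|\;\le\;\frac{2|M_H|}{k}+\frac{2|M_V|}{k}
     \;<\;\frac{2\,(8k\cdot\OPT+m)}{k}\;=\;16\cdot\OPT+1 .
\]
Hence $|S|\le16\cdot\OPT$. The statement about MSC follows from
Lemma~\ref{lem:grid}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

One linear program and two greedy sweeps approximate MSC within a factor of
$16$. The sweep also gives the nets of~\cite{biedl} an explicit size. Applied
to four copies of each member of $H$, with $k=\lceil\varepsilon|H|\rceil$,
Lemma~\ref{lem:sweep} yields an $\varepsilon$-net of size at most
$8/\varepsilon$ for horizontal segments with respect to vertical ones.
Moreover, guarding with sliding transmitters, which see through a fixed number
of walls, is reduced to cross-hitting in~\cite{bmy}, so the factor $16$ applies
there too.

We do not know the best possible constant in Lemma~\ref{lem:sweep}. Nor does
our argument settle the question from~\cite{biedl} of whether MSC on polygons
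with holes admits a polynomial-time approximation scheme.

\end{document}
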